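# Relaxation Beyond the Logarithmic Time in Interacting Quantum Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the saturation of transport in the coupled quantum baker's maps of Lakshminarayan and Balazs. The amount by which the long-time transition probability falls short of its classical value is a quantum variance. Even for a single baker's map the best published bound on such a variance is $O(1/\log N)$, where $N$ is the inverse Planck constant. We take $N$ at a distance of order $2^l$ above a power of two, with $\log\log N\ll l\ll\log N$. For almost all such $N$, and for an explicit sequence, we prove that the deficit is $O\big(l(\log N)^{-2+\eta}\big)$ for any $\eta>0$. We also bound the time-averaged relaxation and all moments of the eigenstate weights. The proof follows the deterministic propagators up to times near $(\log N)^2$.

## 1. Introduction

A mixing classical system forgets where it started. A quantum system with $N$ states does so only in part. The probability of passing from one region to another climbs along the classical curve and then settles on a plateau, whose height depends on how the eigenstates divide their weight between the regions.

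Lakshminarayan and Balazs$^{(1)}$ studied this in the three bakers' map of Elskens and Kapral$^{(2)}$, which they quantized using the quantum baker$^{(3,4)}$. They found numerically that, without a global symmetry, the plateau lies below the classical value $1/4$ and rises with $N$. They traced the deficit to eigenstates that favour one cell. We know of no bound on it proved since.

The deficit is a quantum variance, which is expected$^{(5)}$ to be of order $1/N$. The bounds proved for Anosov flows and maps are only logarithmic$^{(6,7)}$. The single baker's map is quantum ergodic$^{(8)}$, with variance $O(1/\log N)$ by the theorem of Degli Esposti, Nonnenmacher and Winn$^{(9)}$. Shou$^{(10)}$ extended quantum ergodicity to spectral windows much wider than $1/\log N$. In all these works the logarithm is the Ehrenfest time, at which control of the dynamics is lost. Hyperbolicity alone cannot give more, since certain cat maps attain the logarithmic rate$^{(7)}$. Better rates are known for linear cat maps and arithmetic surfaces$^{(11,12)}$, which have exact algebraic structure. We know of no other deterministic hyperbolic system for which the rate has been improved.

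Here we improve it for the propagators of ref. 1, when $N$ lies about $2^l$ above a power of two and avoids a vanishing fraction of such values. We show that: a) the plateau is within $O(l(\log N)^{-2+\eta})$ of $1/4$; b) the deficit averaged over a time $T$ is at most the classical order $1/T$, up to a factor $(\log N)^\eta$, until $T\sim(\log N)^2/l$; c) all moments of the eigenstate weights obey the corresponding bound. For $l\approx(\log\log N)^2$ the exponent of $\log N$ is doubled. The results include the single baker's map, and for these $N$ they improve ref. 9.

Sec. 2 recasts the classical maps as automata. Sec. 3 follows translation operators under the quantum maps. The bounds are stated and proved in Sec. 4 and discussed in Sec. 5, and Sec. 6 is a summary. Four appendices hold the supporting estimates.

## 2. The Classical Maps

### 2.1 The Maps

The unit square contains the cells $A=\{q<1/2\}$ and $B=\{q\ge1/2\}$ and the overlapping cell $C=\{|q-1/2|<\alpha/2\}$. One step bakes $A$ and $B$ separately and then bakes $C$. The baker in $B$ is a translate of that in $A$ in the first model, and its mirror image in the second. We take $\alpha=2^{-g}$ with $g\ge1$. Ref. 1 used $g=1,2,3$.

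A step stretches by 2 or by 4, according to whether the point visits $C$. We make the stretching uniform as follows. Cut the square into vertical atoms of width $\alpha/2$, labelled by the leading binary digits $(c;d_1\dots d_g)$ of $q$. The cell $C$ consists of the two atoms $(c;\bar c\dots\bar c)$, where $\bar c=1-c$. Add copies $C_0,C_1$ of these, in which a point waits before it is baked by $C$. We call each of the resulting $H=2^{g+1}+2$ labels a *head*.

An elementary step reads the leading digit $\epsilon$ of the position within the atom. It emits a digit $\epsilon'$, which becomes the leading digit of $p$:
$$
\begin{aligned}
(c;d_1\dots d_g)&\to(c;d_2\dots d_g\epsilon), &\quad \epsilon'&=d_1\ \text{ or }\ d_1+c \bmod 2,\\
C_c&\to(\epsilon;\bar\epsilon\dots\bar\epsilon), & \epsilon'&=c.
\end{aligned}\tag{1}
$$
The two choices of $\epsilon'$ give the two models. In the first line an outcome $(c;\bar c\dots\bar c)$ is replaced by $C_c$.

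The map $(h,\epsilon)\mapsto(h',\epsilon')$ is a bijection. Hence $s$ steps give a bijection $(h,x)\mapsto(h',z)$, where
$$
x=\sum_{i=1}^s\epsilon_i2^{s-i},\qquad z=\sum_{i=1}^s\epsilon_i'2^{i-1}.\tag{2}
$$
The single baker is the case $H=1$, $\epsilon'=\epsilon$.

### 2.2 Loss of Memory

Reading $2g+1$ ones takes every head to $(1;1\dots1)$. We call this the *forward word*.

The automaton can also be run backwards from the emitted digits, and there is a *backward word* that takes all heads to one head. In the first model a long run of ones does this. In the second, $g+1$ zeros leave only $(0;0\dots0)$ and $(1;1\dots1)$. Then $g$ ones take these to the two atoms of $C$, and one more digit merges them.

If $(h,x)$ is uniformly distributed, so is $(h',z)$. Therefore a given block of $L$ read digits misses the forward word with probability $O(e^{-cL})$. The same holds for emitted digits and the backward word.

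### 2.3 The Relaxation Laws

For $\alpha=1/2$ the classical transition probability from $A$ to $B$ is $C(t)=(1-2^{-|t|})/4$ (ref. 2). Its average over a time $T$ satisfies
$$
\frac14-\frac1{T^2}\sum_{s,t=0}^{T-1}C(t-s)\sim\frac{3}{4T}.\tag{3}
$$
We shall compare the quantum maps with this $1/T$ law.

## 3. The Quantum Maps

### 3.1 The Propagators

Write $e(u)=e^{2\pi iu}$. For $K$ divisible by $2^s$ define
$$
(G_K)_{jn}=K^{-1/2}e\!\left(\frac{(j+\frac12)(n+\frac12)}K\right),\qquad B_K^{(s)}=G_K^{-1}\,(I_{2^s}\otimes G_{K/2^s}).\tag{4}
$$
The quantum baker is $B_K=B_K^{(1)}$. The matrix $G_K$ passes to the momentum representation, with $p=(j+\frac12)/K$. The antiperiodic shift $V|n\rangle=|n+1\rangle$ is multiplication by $e(p)$ there. It follows that
$$
B_K(I_2\otimes B^{(s)}_{K/2})=B_K^{(s+1)},\qquad B_K^{(s)}(I\otimes V)=V^{2^s}B_K^{(s)}.\tag{5}
$$

The propagators of ref. 1, eqns. (17), (22) and (24–26), are
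$$
U=(I\oplus B_{N\alpha}\oplus I)\,B_{AB},\qquad B_{AB}=B_NS.\tag{6}
$$
Here $B_{N\alpha}$ acts on the sites of $C$. The matrix $S$ permutes the four quarters of the position basis by $(c,d_1)\mapsto(\epsilon',c)$, with $\epsilon'$ as in eqn. (1).

Throughout, the number of sites in an atom is
$$
D=\alpha N/2=2^k+m,\qquad m=\mu2^l\ \text{even},\qquad 1\le\mu<2,\tag{7}
$$
and $k\to\infty$ with $l/\log k\to\infty$ and $l/k\to0$. For the single baker $U=B_N$ and $D=N$.

We write $\tau$ for the normalized trace, $\|X\|_\beta=\tau(|X|^\beta)^{1/\beta}$, and $\|X\|$ for the operator norm. Constants $C,c>0$ may depend on $\alpha$, the observable and fixed exponents, but not on $N$, times or eigenangles. The letter $\delta$ denotes any bound $O(2^{-cl})$, and $X\approx Y$ means $\|X-Y\|_2\le\delta$. Note that $k^C\delta$ is again such a bound.

### 3.2 Reduction to a Register

Let $P_C$ project on the sites of $C$. On $\mathbb C^N\oplus\operatorname{ran}P_C$ define the unitary
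$$
W_\theta(\psi,\varphi)=\Big(e^{-i\theta}\big[(1-P_C)B_{AB}\psi+B_{N\alpha}\varphi\big],\ P_CB_{AB}\psi\Big).\tag{8}
$$
With $\Lambda\psi=(\psi,P_CB_{AB}\psi)$ we have exactly
$$
(W_\theta-1)\Lambda\psi=\big((e^{-i\theta}U-1)\psi,\ 0\big).\tag{9}
$$
This device is familiar from quantum graphs with unequal bonds$^{(13)}$. For the single baker take $W_\theta=e^{-i\theta}U$ and $\Lambda=I$.

The space of $W_\theta$ has $D$ sites for each head. Give a transition (1) the phase $1$ if it ends in a copy and $e^{-i\theta}$ otherwise. Let $\gamma(h,x)$ be the product of these phases over $s$ steps.

Dropping $m$ sites for each head leaves $\mathbb C^H\otimes\mathbb C^{2^k}$. The second factor is a register of $k$ binary digits, as in the work of Schack, Caves and Soklakov$^{(14)}$. Write its sites as $n=2^{k-s}x+y$ with $0\le y<2^{k-s}$, and define
$$
\mathcal W_s|h,x,y\rangle=\gamma(h,x)\,|h'\rangle\otimes V^{-mx}B^{(s)}_{2^k}|z,y\rangle,\qquad \mathcal W=\mathcal W_1.\tag{10}
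$$
The translation by $-mx$ appears because $2^sn-xD=2^sy-mx$. If $y$ is put in the momentum representation, with momentum $p_0$, then
$$
\mathcal W_s|h,x,p_0\rangle=\gamma(h,x)\,e(-mxp)\,|h',p\rangle,\qquad p=(z+p_0)/2^s.\tag{11}
$$
Thus $\mathcal W_s$ is unitary. Appendix A shows that, uniformly in $\theta$,
$$
W_\theta\approx\mathcal W\oplus I,\qquad \mathcal W^s\approx\mathcal W_s\quad(s\le k/2).\tag{12}
$$

### 3.3 Displacements

Number the digits so that digit $i$ has weight $2^i$. An operator is *supported on* $[u,v)$ if it acts only on these digits and trivially on the head. Let $\mathbb E_{[u,v)}$ be the projection onto such operators given by the normalized partial trace.

Put $\rho=\lfloor l/4\rfloor$ and $Z_\lambda=\operatorname{diag}\,e(\lambda n)$ for real $\lambda$. For real $d\ne0$ define
$$
\Delta_d(O)=\sup_{|\lambda d|\le2^\rho}\big\|Z_\lambda OZ_\lambda^{-1}-e(\lambda d)O\big\|_2,\qquad v(d)=\lfloor\log_2|d|\rfloor+1+\rho.\tag{13}
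$$
A small *defect* $\Delta_d(O)$ means that $O$ displaces positions by nearly $d$. Since $Z_\lambda$ is a product over digits, $\mathbb E_{[u,v)}$ commutes with conjugation by it. So the projection increases neither the defect nor the operator norm.

Two statements describe the evolution of an operator with $\|O\|\le1$.

*Transport* (Appendix A). If $O$ is supported on $[u,v)$ with $u\ge2l$ and $v<k$, then $\mathcal WO\mathcal W^\dagger\approx O^\uparrow$, the same operator moved up by one digit. Clearly $\Delta_{2d}(O^\uparrow)=\Delta_d(O)$.

*Passage* (Appendix B). Let $O$ be supported on $[k-w,k)$, let $v(d)=k$, and suppose $s=w+7l\le k/2$. Put $Y=\mathcal W_sO\mathcal W_s^\dagger$ and $d'=-m2^{s-k}d$. Then $v(d')\in\{s+l,s+l+1\}$, and
$$
\Delta_{d'}(Y)\le\Delta_d(O)+\delta,\qquad \big\|Y-\mathbb E_{[2l,v(d'))}Y\big\|_2\le\Delta_{d'}(Y)+\delta.\tag{14}
$$

We now iterate. Start from $V^{d_0}$, where $d_0=a2^{2l}$ and $a$ is an integer with $0<|a|\le2^{l/2}$. This operator is trivial on the head and on the digits below $2l$. Its defect at $d_0$ is at most $\delta$, since only the columns that wrap around contribute. By the upper edge estimate of Appendix B it is within $\delta$ of its projection on $[2l,v(d_0))$, an interval of length at most $l$.

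Transport this projection until its upper edge is $k$, apply the passage, project on $[2l,v(d'))$, and repeat. Each passage lengthens the interval by at most $7l$. For up to $k/(100l)$ passages we therefore have $s\le k/2$ and $v(d')\le k/4$.

The defect grows only by $\delta$ at each passage. By eqns. (12) and (14), the distance from the exactly evolved operator grows by at most $k\delta$ at each of the $O(k^2)$ steps. Both therefore stay below $k^C\delta$.

Between the $r$-th passage and the next, the displacement at time $t$ is $d_02^t(-m2^{-k})^r$. Put $\mu_r=2^{\{r\log_2\mu\}}\in[1,2)$, with braces denoting the fractional part. We have proved that, for integers $0\le r\le k/(100l)$ and $k/4\le\xi\le k/2$,
$$
\Delta_d\big(\mathcal W^tV^{a2^{2l}}\mathcal W^{-t}\big)\le\delta,\qquad
\begin{aligned}t&=r(k-l)-\lfloor r\log_2\mu\rfloor+\xi-2l,\\ d&=(-1)^ra\,\mu_r2^{\xi}.\end{aligned}\tag{15}
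$$

## 4. Quantum Relaxation, Analytical Results

### 4.1 The Bounds

Let $f$ be real with mean zero. Let $F$ be either the diagonal matrix $f(q_n)$, for $f(q)$ of bounded variation, or the Weyl quantization of a smooth function $f(q,p)$ on the torus. Define
$$
\Sigma(T)=\Big\|\frac1T\sum_{t=0}^{T-1}U^tFU^{-t}\Big\|_2^2.
$$
Let $P_A,P_B$ be the cell projectors. The transition probability of ref. 1 is $C^Q(t)=\tau(U^tP_AU^{-t}P_B)$. For $F=P_A-\frac12$ we have
$$
\frac14-\frac1{T^2}\sum_{s,t=0}^{T-1}C^Q(t-s)=\Sigma(T).\tag{16}
$$
Thus $\Sigma(\infty)$ is the saturation deficit, whether or not the spectrum is degenerate.

Call $m$ *$P$-nonresonant* if
$$
\Big|\sum_{i=1}^{n}b_i\mu_{r_i}\Big|\ge2^{-l/8}\tag{17}
$$
for all $1\le n\le P$, all distinct integers $r_i\in[0,k]$, and all integers $0<|b_i|\le k^P$. Appendix D shows that for each fixed $P$ this holds for all but a vanishing fraction of the even $m\in[2^l,2^{l+1})$. It also holds, for every $P$ and large $k$, when $m=2^l+2^{l-j}$ with $j/\log k\to\infty$ and $j/l\to0$.

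**Main result.** *Let $U$ be either propagator (6), or the single baker's map, with dimensions as in eqn. (7). Given $\eta>0$ and an even $\beta\ge2$, there are $P$ and $C$ with the following property. For large $k$, every $P$-nonresonant $m$, and every $1\le T\le\infty$,*
$$
0\le\Sigma(T)\le Ck^\eta\Big(\frac1T+\frac l{k^2}\Big).\tag{18}
$$
*Moreover, for every orthonormal eigenbasis $\psi_j$ of $U$,*
$$
\Big(\frac1N\sum_j|\langle\psi_j|F|\psi_j\rangle|^\beta\Big)^{1/\beta}\le Ck^\eta\,\frac{\sqrt l}k.\tag{19}
$$

Here $k=\log_2N+O(1)$. For example, take $l=\lfloor\log k\rfloor^3$ and $j=\lfloor\log k\rfloor^2$ in the explicit family. Then the deficit is at most $(\log N)^{-2+o(1)}$.

### 4.2 Time Averages

Let $\tilde F=F\oplus0$ on the space of $W_\theta$. We first prove the following, for any even $\beta$ and $P$ large in terms of $\beta$. *For $1\le T\le k^2/l$ there is a set of integers $\mathcal T\subset[0,T]$, with $|\mathcal T|\ge cT/\log k$, such that for all $\theta$ and all $\mathcal S\subset\mathcal T$*
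$$
\Big\|\sum_{t\in\mathcal S}W_\theta^t\tilde FW_\theta^{-t}\Big\|_\beta\le C|\mathcal T|^{1/2}.\tag{20}
$$

Let $L=\lceil K_0\log_2k\rceil$, with $K_0$ a large constant, and let $R=2^{4L}$. Compress $\tilde F$ to the head and register. Appendix C gives a real trigonometric polynomial $\phi(u)=\sum_{0<|a|\le R}c_ae(au)$, with $\sup|\phi|\le C$, such that
$$
\big\|\mathcal W^{2l+2L}\tilde F\,\mathcal W^{-2l-2L}-\phi(2^{2l}p)\big\|_2\le C2^{-cL}.\tag{21}
$$
Note that $\phi(2^{2l}p)=\sum_ac_aV^{a2^{2l}}$.

Put $M=\lceil T/(100k)\rceil$ and $J=1+\lfloor\min(T,k)/(25L)\rfloor$. Let $\mathcal T$ consist of the $MJ$ distinct times
$$
r(k-l)-\lfloor r\log_2\mu\rfloor+5Lj,\qquad 0\le r<M,\quad 0\le j<J.
$$
These lie in $[0,T]$, and $MJ\ge cT/L$.

Conjugating the sum (20) by a power of $W_\theta$ does not change its norm. By eqns. (12) and (21) we may therefore replace its terms by
$$
X_{r,j}=\mathcal W^t\phi(2^{2l}p)\mathcal W^{-t},
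$$
with $t$ as in eqn. (15) and $\xi=\xi_j=\lceil k/4\rceil+5Lj$. Since $\|X\|_\beta\le\|X\|_2^{2/\beta}\|X\|^{1-2/\beta}$, the total error is $O(1)$ once $K_0$ is large. Each $X_{r,j}$ is Hermitian with norm at most $C$. It is a combination of $2R$ unitaries to which eqn. (15) applies.

Suppose that unitaries $O_1,\dots,O_\beta$ have defects at most $\delta$ at displacements $d_1,\dots,d_\beta$. Then
$$
\Big|\sum_id_i\Big|\ge2^{-\rho}\max_i|d_i|\quad\Longrightarrow\quad|\tau(O_1\cdots O_\beta)|\le\beta\delta.\tag{22}
$$
Indeed, conjugation by $Z_\lambda$ with $\lambda=1/(2\sum d_i)$ preserves the trace. It also reverses the sign of the product, up to an error $\beta\delta$.

Let $Y_j$ be the sum of those $X_{r,j}$ whose times lie in $\mathcal S$, and expand $\tau(Y_j^\beta)$. Consider a term in which some $r$ occurs exactly once. For every choice of the frequencies $a$, its total displacement is $2^{\xi_j}\sum_rb_r\mu_r$. The integers $b_r$ are not all zero, and $|b_r|\le\beta R$.

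Choose $P\ge\beta$ with $k^P\ge\beta R$. Then eqn. (17) gives the hypothesis of eqn. (22), because each displacement is at most $2R2^{\xi_j}$. All such terms together contribute at most $k^C\delta$. There are $O(M^{\beta/2})$ other terms, each bounded. Hence
$$
\|Y_j\|_\beta\le CM^{1/2}.
$$

Now let $S_j=Y_0+\dots+Y_j$ and $S_{-1}=0$. In each term of $\tau(S_{j-1}^{\beta-1}Y_j)$ the last displacement is at least $2^{\xi_j}$ in modulus. The others total at most $2\beta R\,2^{\xi_j-5L}\le2^{\xi_j-1}$. By eqn. (22) this trace is at most $k^C\delta$.

Expand $(S_{j-1}+Y_j)^\beta$ and apply Hölder's inequality to the terms with at least two factors $Y_j$. This gives
$$
\|S_j\|_\beta^\beta\le\|S_{j-1}\|_\beta^\beta+C\big(M\|S_{j-1}\|_\beta^{\beta-2}+M^{\beta/2}\big).
$$
Summing over $j$, the number $\Xi=\max_j\|S_j\|_\beta$ satisfies $\Xi^\beta\le CJ(M\Xi^{\beta-2}+M^{\beta/2})$. Hence $\Xi^2\le CJM$, which proves eqn. (20).

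### 4.3 Spectral Windows

Let $1\le T\le k^2/l$. Let $\Pi$ be the spectral projector of $U$ on an arc of length $4/T$ centred at $\theta$, and write $W=W_\theta$. Put
$$
E_0=\Lambda\Pi,\qquad E_s=W^{s-1}(W-1)E_0\quad(s\ge1).
$$
Then $\|E_0\|\le\sqrt2$ and $W^tE_0=\sum_{s\le t}E_s$. By eqn. (9), $\|E_s\|\le2/T$ for $s\ge1$.

For every $t$ we have
$$
\Pi F\Pi=(W^tE_0)^\dagger\,(W^t\tilde FW^{-t})\,(W^tE_0).
$$
Summing over $t\in\mathcal T$ gives
$$
|\mathcal T|\,\Pi F\Pi=\sum_{0\le s,s'\le T}E_s^\dagger\Big(\sum_{t\in\mathcal T,\ t\ge s,s'}W^t\tilde FW^{-t}\Big)E_{s'}.
$$
Eqn. (20) bounds every inner sum, and $\sum_{s\le T}\|E_s\|\le4$. Therefore
$$
\|\Pi F\Pi\|_\beta\le C(\log k/T)^{1/2}.\tag{23}
$$

Cover the circle by $O(T)$ such arcs with bounded overlap, so that any two angles within $1/T$ share an arc. Let $\theta_j$ be the eigenangles and $F_{ij}$ the matrix elements in the eigenbasis. By convexity,
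$$
\frac1N\sum_j|F_{jj}|^\beta\le\sum_\Pi\|\Pi F\Pi\|_\beta^\beta\le CT(\log k/T)^{\beta/2}.
$$
Take $T=k^2/l$. This proves eqn. (19) when $\beta>2/\eta$, and Hölder's inequality gives the smaller $\beta$.

Next let $\omega(T)=N^{-1}\sum_{|\theta_i-\theta_j|\le1/T}|F_{ij}|^2$, with distances measured on the circle. Two applications of Hölder's inequality give
$$
\omega(T)\le\sum_\Pi\tau(\Pi)^{1-2/\beta}\|\Pi F\Pi\|_\beta^2\le CT^{2/\beta}\,\frac{\log k}T.
$$
Choose $\beta>4/\eta$. Since $\omega$ is bounded and nonincreasing, $\omega(T)\le Ck^\eta(1/T+l/k^2)$ for all $T>0$.

Finally, $\Sigma(T)$ weights $|F_{ij}|^2/N$ by a factor at most $C\min(1,T^{-2}|\theta_i-\theta_j|^{-2})$. Hence
$$
\Sigma(T)\le C\sum_{n\ge0}4^{-n}\omega(2^{-n}T).
$$
This proves eqn. (18).

## 5. Discussions

Averaging an observable over time is the standard way to bound a quantum variance$^{(6,7,9)}$. Counting relations among evolved frequencies to bound higher moments is the method of Kurlberg and Rudnick$^{(11)}$ for cat maps, where translations evolve exactly into translations. The moment recursion of Sec. 4.2 is of the kind used for noncommutative martingales$^{(15)}$. Lakshminarayan$^{(16)}$ related the quantum baker to multiplication by 2 modulo an integer.

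The new ingredient is eqn. (14). After the Ehrenfest time an evolved translation is no longer a translation, but it keeps a sharply defined displacement. Each circuit of the register multiplies this by $-\mu$ and a power of two. The spreading of the wave packets is smaller than the displacement by a power of $m$, so different circuits remain distinguishable.

The result has definite limits. It concerns a sparse set of $N$, and it does not cover $m=0$, the exact powers of two. It does not cover the multibaker models of ref. 1, whose automata never forget the cell. It gives no lower bound on the deficit, and it falls well short of the conjectured $1/N$.

### 5.1 Break Time and Localization

Compare eqn. (18) with eqn. (3). Up to the factor $k^\eta$, the averaged quantum deficit is no larger than the classical one for all $T\le k^2/l$. To this accuracy there is no saturation before that time, although the Ehrenfest time is only of order $k$. The argument stops when the evolved operator, which lengthens by $O(l)$ digits in each circuit, fills the register.

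Eqn. (19) limits the localization seen in ref. 1. Consider the eigenstates whose weight in $A$ differs from $1/2$ by more than $k^{2\eta}\sqrt l/k$. Their proportion is $O(k^{-\eta\beta})$, and $\beta$ may be taken as large as we please.

## 6. Summary

For almost all admissible dimensions slightly above a power of two, and along an explicit sequence, the saturation deficit of the three bakers' map is $O(l(\log N)^{-2+\eta})$. The same bound holds for the quantum variance of the single baker's map, where the previous bound was $O(1/\log N)$. The averaged relaxation and the higher moments of the eigenstate weights satisfy matching estimates.

## Appendix A

We compare matrices column by column. For an integer $b$ put $X=2^sy+b$ and $\nu=n-X+(1-2^s)/2$. A geometric sum gives
$$
\langle n|V^bB_K^{(s)}|z,y\rangle=(-1)^z\,e\!\left(-\frac{\nu(z+\frac12)}{2^s}\right)\frac{2^{s/2}\sin(\pi\nu/2^s)}{K\sin(\pi\nu/K)}.
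$$
Replacing the denominator by $\pi\nu$ defines a vector in $\ell^2(\mathbb Z)$, the *packet* centred at $X$. It depends on $s$, $z$ and $n-X$, but not on $K$. Its norm is bounded, and its squared norm beyond a distance $\Omega$ from $X$ is $O(2^s/\Omega)$.

Suppose $X\in[0,K)$ is at a distance $\Omega\ge2^{s+1}$ from the ends. For $|n-X|\le\Omega/2$ the entries of the column and the packet differ by $O(2^{s/2}/K)$. Both have squared norm $O(2^s/\Omega)$ elsewhere. So their squared distance is $O(2^s/\Omega)$.

Now let $|b|\le b_0$ and average over $y$, splitting at $\Omega=((2^s+b_0)K)^{1/2}$. The mean squared distance from the packets is
$$
O\Big(\big((2^s+b_0)/K\big)^{1/2}\Big).\tag{24}
$$
Consequently two matrices built from such blocks are close in $\|\cdot\|_2$ whenever corresponding columns have the same packets. We use this three times.

*The propagator.* Write a site of an atom as $n=\epsilon D/2+n'$. By eqns. (6) and (8), its column in $W_\theta$ comes from $B_N$ or $B_{N\alpha}$. Its packet has $z=\epsilon'$ and is centred at $2n'$ in the atom $h'$. By eqn. (24) we may replace this column by $\gamma(h,\epsilon)|h'\rangle\otimes B_D|\epsilon',n'\rangle$.

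The centre is $2n'=2n-\epsilon D$. This is also the centre in eqn. (10), except for $O(m)$ sites in each atom. Eqn. (24) now gives $W_\theta\approx\mathcal W\oplus I$.

*Its powers.* Separate the leading digit of $y=(\epsilon,y')$. By eqn. (24) we may replace $\mathcal W_s|h,x,y\rangle$ by
$$
\gamma(h,x)\,|h'\rangle\otimes|\epsilon\rangle\otimes V^{-mx}B^{(s)}_{2^{k-1}}|z,y'\rangle,
$$
with error $O((m2^{s-k})^{1/4})$ in $\|\cdot\|_2$. By eqn. (5), $\mathcal W$ maps this vector exactly to the corresponding column of $\mathcal W_{s+1}$. Summing the errors gives the rest of eqn. (12).

*Transport.* For $s=1$ write $y=2^{2l}y_1+y_0$ with $0\le y_0<2^{2l}$. By eqn. (24), $\mathcal W$ is within $O(2^{-l/4})$ of the unitary
$$
|h,\epsilon,y_1,y_0\rangle\mapsto\gamma(h,\epsilon)\,|h'\rangle\otimes|y_1\rangle\otimes V^{-m\epsilon}B_{2^{2l+1}}|\epsilon',y_0\rangle.
$$
This unitary moves any operator on $y_1$ up by exactly one digit.

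## Appendix B

We prove eqn. (14). Since $v(d)=k$, we have $2^{s+l-\rho-1}\le|d'|<2^{s+l-\rho+1}$. This gives the stated values of $v(d')$.

*The displacement.* If $|\lambda d'|\le2^\rho$, then $|\lambda|2^{s+\rho}\le2^{3\rho+1-l}\le\delta$. By Appendix A, the columns of $\mathcal W_s$ lie within $2^{s+\rho}$ of their centres, apart from a mean weight $\delta$. Hence
$$
Z_\lambda\mathcal W_s\approx\mathcal W_s\,e\big(\lambda(2^sy-mx)\big).
$$
The operator $O$ commutes with functions of $y$. Conjugating it by the last factor is therefore the same as conjugating it by $Z_{\lambda'}$, with $\lambda'=-\lambda m2^{s-k}$. Since $\lambda'd=\lambda d'$, the first inequality follows.

*The upper edge.* Put $v=v(d')$. By eqn. (5), $Y$ commutes with $V^{2^s}$, and hence with $V^{2^v}$. Its diagonal blocks of length $2^v$ are thus all equal. So its block-diagonal part is trivial on the digits $\ge v$.

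Let $Y^{(j)}$ consist of the entries with $n-n'=j$. For $|\lambda d'|\le1$,
$$
\sum_j\|Y^{(j)}\|_2^2\,|e(\lambda(j-d'))-1|^2\le\Delta_{d'}(Y)^2.
$$
Averaging over these $\lambda$ gives $\sum_{|j|\ge2|d'|}\|Y^{(j)}\|_2^2\le\Delta_{d'}(Y)^2$.

The other entries outside the blocks occupy a fraction $O(|d'|2^{-v})=O(2^{-\rho})$ of the columns, each of norm at most 1. So $Y$ is within $\Delta_{d'}(Y)+\delta$ of its block-diagonal part. This argument applies to any operator of norm at most 1 that commutes with $V^{2^v}$.

*The lower edge.* Let $\mathcal A$ be the algebra of operators on the head and the leading $3l$ digits of $p$. These are the last $3l$ digits emitted. Let $Q\in\mathcal A$ be a permutation matrix with phases, sending $|h',p\rangle$ to $\chi|\tilde h',\tilde p\rangle$. By eqn. (11),
$$
\mathcal W_s^\dagger Q\mathcal W_s|h,x,p_0\rangle=\chi\,\frac{\gamma(h,x)}{\gamma(\tilde h,\tilde x)}\,e\big(m(\tilde x\tilde p-xp)\big)\,|\tilde h,\tilde x,p_0\rangle.
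$$

Call the input *good* if two conditions hold:

1. The digits read at steps $s-7l+1,\dots,s-6l$ contain the forward word.
2. The digits emitted at steps $s-4l+1,\dots,s-3l$ contain the backward word.

By Sec. 2.2 all but a fraction $\delta$ of the inputs are good.

Under condition 1, the last $7l$ digits of $x$ determine the last $6l$ steps of the run. They therefore determine whether condition 2 holds. They also determine $\chi$, $\tilde h'$ and the leading $6l$ digits of $p$ and $\tilde p$.

Under condition 2, the two backward runs have merged $4l$ steps before the end. Hence $\tilde h=h$, and $\tilde x$ differs from $x$ only in its last $4l$ digits. This change and the ratio of the $\gamma$'s are determined by the last $7l$ digits of $x$.

For the remaining phase write
$$
m(\tilde x\tilde p-xp)=m(\tilde x-x)\tilde p+mx(\tilde p-p).
$$
Since $|m(\tilde x-x)|<2^{5l+1}$, truncating $\tilde p$ to $6l$ digits changes the first term by at most $2^{1-l}$. Since $\tilde p-p\in2^{-3l}\mathbb Z$, the second term modulo 1 involves only the last $3l$ digits of $x$.

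Thus $\mathcal W_s^\dagger Q\mathcal W_s$ is within $\delta$ of an operator on the last $7l$ digits of $x$. But $O$ acts on the first $w=s-7l$ digits. It follows that $\|[Y,Q]\|_2\le\delta$. Averaging over the clock and shift group of $\mathcal A$ gives $Y\approx Y'$, where $Y'$ commutes with $\mathcal A$ and $\|Y'\|\le1$.

It remains to pass to the position digits. The operator $e(n/2^{2l})$ shifts $p$ by $2^{-2l}$, with phases depending only on the leading digits. So every function of $n\bmod2^{2l}$ lies in $\mathcal A$.

A cyclic shift by $b$ of the lowest $2l$ position digits equals $V^b\chi_1+V^{b-2^{2l}}\chi_2$, where $\chi_1,\chi_2$ are indicator functions of $n\bmod2^{2l}$. Both powers of $V=e(p)$ are within $O(2^{-l})$ of $\mathcal A$ in operator norm.

Hence $Y'$ commutes, up to $O(2^{-l})$, with every clock and shift matrix on the head and these digits. Averaging over them shows that $Y$ is within $\delta$ of an operator trivial there. The partial traces for the two edges commute, so the second inequality of eqn. (14) follows.

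## Appendix C

We prove eqn. (21). Take $s=2l+2L$. Up to $O(2^{-cL})$ in $\|\cdot\|_2$, the operator $\tilde F$ is diagonal in the basis $|h,x,p_0\rangle$. Its eigenvalue is a bounded function of $h$, the first $L$ digits of $x$, and the first $L$ digits of $p_0$.

For $f(q)$ of bounded variation this follows by averaging over blocks of $2^{k-L}$ sites. For smooth $f(q,p)$, expand in the operators $e(aq)V^b$. The Weyl ordering changes each by $O(|ab|/N)$. The shift $V^b$ agrees with the shift $e(bp_0)$ of $y$ on all but a fraction $O(|b|2^{s-k})$ of the sites. The Fourier coefficients decay rapidly, and $q$ and $p_0$ may then be rounded to $L$ digits.

By eqn. (11), $\mathcal W_s\tilde F\mathcal W_s^\dagger$ is diagonal in $|h',p\rangle$ to the same accuracy. Except with probability $O(e^{-cL})$, the digits emitted at steps $L+1,\dots,2L$ contain the backward word. The first $2L$ emitted digits then determine $h$ and the first $L$ digits of $x$.

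The eigenvalue is therefore $\phi_0(2^{2l}p)$ up to $O(2^{-cL})$ in root mean square. Here $\phi_0$ is a bounded periodic function with $2^{3L}$ equal steps, and its mean is $O(2^{-cL})$.

The Fejér mean of $\phi_0$ of degree $R=2^{4L}$ is bounded. It differs from $\phi_0$ by $O(2^{-L/2})$ at all points farther than $2^{-7L/2}$ from a jump. The other points are a fraction $O(2^{-L/2})$ of the momentum grid. Dropping the constant term gives $\phi$, and eqn. (12) gives eqn. (21).

## Appendix D

*Almost all $m$.* Fix $P$ and one of the $k^{O(1)}$ forms in eqn. (17). Put $\varepsilon=2^{-l/8}$, $u=\log_2\mu$ and $\Phi(u)=\sum_ib_i2^{\{r_iu\}}$.

Divide $[0,1)$ into $O(k)$ intervals on which all $\lfloor r_iu\rfloor$ are constant. On each, $\Phi$ is a sum of $n$ real exponentials, so each equation $\Phi=\pm\varepsilon$ has at most $n$ roots. The set where $|\Phi|<\varepsilon$ therefore splits into $O(k)$ intervals, each inside one piece. It is empty if $n=1$.

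Suppose one of these intervals contains the points $u+j\sigma$, $0\le j<n$, with $0<\sigma\le1/k$. The numbers $\zeta_i=2^{r_i\sigma}$ lie in $[1,2]$ and are at least $\sigma\ln2$ apart. Combine the values $\Phi(u+j\sigma)$ with the coefficients of the polynomial $\prod_{i\ge2}(\zeta-\zeta_i)$. Only the first exponential survives, and we get
$$
(\sigma\ln2)^{n-1}\le3^{n-1}\varepsilon.
$$
Since $\varepsilon^{1/P}=o(1/k)$, each interval has length $O(\varepsilon^{1/P})$. The proportion of resonant $m$ is thus at most $k^{O(1)}2^{-l/(8P)}$, which tends to zero.

*The explicit family.* Let $\mu=1+\kappa$ with $\kappa=2^{-j}$. For large $k$ we have $\mu^k<2$, so $\mu_r=\mu^r$. Expand
$$
\sum_ib_i\mu^{r_i}=\sum_{\nu\ge0}e_\nu\kappa^\nu,\qquad e_\nu=\sum_ib_i\binom{r_i}{\nu}.
$$
The $e_\nu$ are integers with $|e_\nu|\le Pk^{P+\nu}$. By Vandermonde's determinant, $e_0,\dots,e_{n-1}$ do not all vanish. Since $j/\log k\to\infty$, the first nonzero term dominates, and the sum is at least $\kappa^P/2$ in modulus. Since $j/l\to0$, this exceeds $2^{-l/8}$.
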